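\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem*{main}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}

\title[Vertex-primitive digraphs of linear groups]{A short computer-free proof that vertex-primitive digraphs of linear groups are at most 2-arc-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Li and Xia proved that an almost simple group with socle $\PSL_n(q)$ cannot act vertex-primitively and $3$-arc-transitively on a digraph. We give a much shorter proof, which uses fewer classification results and no machine computation.
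\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} is a finite set with a nonempty, irreflexive, antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$.

\begin{main}[Giudici, Li and Xia \cite{GLX}]
Let $G$ be a group of automorphisms of a digraph, primitive on the vertices and transitive on the $s$-arcs. If $G$ is almost simple with socle $\PSL_n(q)$, then $s\le2$.
\end{main}

\subsection*{Previous work}
Giudici and Xia \cite{GX} reduced the problem of bounding $s$, for vertex-primitive digraphs other than directed cycles, to almost simple groups. The bound above is attained \cite{GLX17}. The same bound has since been proved for other families, including symplectic \cite{CGP} and exceptional groups \cite{YC,CY}. Yin, Feng and Xia \cite[Lemma 3.3]{YFX} restricted the stabilisers whose soluble residual is quasisimple, using further classifications of factorisations.

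To my knowledge, the 29-page paper \cite{GLX} contains the only previous proof of the Theorem. Besides Theorems A--C below, it inspects the tables of maximal factorisations of linear, symplectic and alternating groups. It also uses the classifications of multiply homogeneous groups and of subgroups of prime power index, results on modular permutation modules, the theorems of Zsigmondy and Mih\u{a}ilescu, and more than a dozen \textsc{Magma} computations.

\subsection*{What is new}
The contribution of this paper is a simpler proof of the full Theorem. It uses only Theorems A--C and standard facts about finite groups. It therefore still depends on the classification of finite simple groups, but it needs none of the additional steps just listed and quotes no result about digraphs. There are four main simplifications.
\begin{itemize}
\item For flag stabilisers, a duality fixing an arc forces that arc to be reversible (\S\ref{s:easy}).
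\item One inequality treats the classes $\cC_3,\cC_4,\cC_5,\cC_6,\cC_8,\cS$ together, apart from a few small types (\S\ref{s:one}).
\item One argument treats all wreath products with insoluble base. It follows the outline of the $\cC_7$ case of \cite{GLX}, but works inside the perfect base group, which removes most of the exceptions (\S\ref{s:wreath}).
\item For imprimitive groups with soluble base, the longest part of \cite{GLX}, we compare the two direct sum decompositions at the ends of an arc, instead of studying the abstract factorisations of the stabiliser (\S\ref{s:sol}).
\end{itemize}

\section{Notation and quoted results}

Put $q=p^f$ with $p$ prime, $V=\F_q^n$, $L=\PSL_n(q)$ and $P=G\cap\PGL_n(q)$. Then $|G:P|$ divides $2f$. Let $H=G_v$ be a vertex stabiliser. It is a maximal subgroup of $G$ not containing $L$.

The first quoted result is Aschbacher's theorem \cite{A}, with the subgroup structure given in \cite[Chapters 3, 4]{KL} and \cite[Chapter 2]{BHR}. We have regrouped the classes.

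\begin{quoted}\label{A}
One of the following holds.
\begin{enumerate}
\item[(R)] \emph{Reducible, $\cC_1$.} Either $L_v$ is the stabiliser of a subspace, or $G$ contains a duality and $H$ is the stabiliser of a pair $\{U,W\}$ of subspaces. Here $0<\dim U=n-\dim W<n/2$, and $U<W$ or $V=U\oplus W$.
\item[(I)] \emph{Imprimitive, $\cC_2$ with $n\ge3$.} $P_v$ is the stabiliser in $P$ of a decomposition of $V$ into $k\ge2$ summands of dimension $m$. Here $q\ge5$ if $m=1$, and $q\ge3$ if $m=2$.
\item[(F)] \emph{Field extension, $\cC_3$.} $H$ is the normaliser of the image of $\SL_m(q^e)$, where $n=me$, $m\ge2$ and $e$ is prime.
\item[(T)] \emph{Tensor: $\cC_4$, $\cC_7$, and type $\mathrm O_4^+(q)$ in $\cC_8$ with $q\ge5$.} The group $\PSL_m(q)$ is simple, and either
\begin{enumerate}
\item[(T1)] $n=am$ with $2\le a\le m$, $P_v=P\cap(\PGL_a(q)\times\PGL_m(q))$, and $H$ normalises both factors, where $a=m$ occurs only if $q\equiv3\pmod4$; or
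\item[(T2)] $n=m^k$ with $k\ge2$, $P_v=P\cap(\PGL_m(q)\wr S_k)$, and $H$ induces $S_k$ on the factors.
\end{enumerate}
\item[(E)] \emph{Extraspecial, $\cC_6$.} $n=r^m$ with $r$ prime, $m\ge2$ and $f\mid r-1$. The group $H$ has an elementary abelian normal subgroup $E\le L$ of order $r^{2m}$, and $\Sp_{2m}(r)'\le L_v/E\le P_v/E\le\Sp_{2m}(r)$, acting naturally on $E$.
\item[(AS)] $L_v$ is almost simple and $H$ lies in $\cC_5$, $\cC_8$ or $\cS$. In class $\cS$, the group $H$ is itself almost simple.
\item[(S)] \emph{Small types.} $L_v$ has a cyclic normal subgroup of prime index; or $L_v$ is $A_4$ or $S_4$; or $L_v$ is $3^2.Q_8$ or $r^2.\SL_2(r)$ for an odd prime $r$, with the natural action; or $L=\PSL_4(3)$ and $L_v=S_4\times S_4$.
\end{enumerate}
\end{quoted}

Case (S) collects $\cC_2$ with $n=2$, the classes $\cC_3$ and $\cC_6$ with $n$ prime, the subfield types $\GL_2(2)$ and $\GL_2(3)$, and the classical types $\mathrm O_3(3)$, $\mathrm U_3(2)$ and $\mathrm O_4^+(3)$.

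Write $\pi(X)$ for the set of primes dividing $|X|$.

\begin{quoted}[{Baddeley and Praeger \cite[Theorem 1.1]{BP}}]\label{B}
Let $Y=AB$ be almost simple with socle $T$, where $A,B$ are subgroups with $\pi(T)\subseteq\pi(A)\cap\pi(B)$. Up to interchanging $A$ and $B$, either $T\le A$, or $(T,A\cap T)$ is one of
\[
(A_6,A_5),\quad(M_{12},M_{11}),\quad(\POm_8^+(t),\Omega_7(t)),\quad(\POm_8^+(2),A_9),\quad(\Sp_4(t),\Sp_2(t^2).c),
\]
with $t\ge4$ even and $c\le2$ in the last case.
\end{quoted}

\begin{quoted}[{Liebeck, Praeger and Saxl \cite[Corollary 5]{LPS}}]\label{C}
Let $T=\PSL_m(q)$ be simple and let $K<T$ be a proper subgroup with $\pi(K)=\pi(T)$. Then $(T,K)$ is $(\PSL_2(9),A_5)$ or $(\PSL_4(2),A_7)$, or $T=\PSL_6(2)$ and $K$ fixes a point or a hyperplane.
\end{quoted}

For a positive integer $x$ and a prime $r$, let $x_r$ be the $r$-part of $x$. We use Legendre's bound $(k!)_r\le r^{(k-1)/(r-1)}$ and the fact that
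\begin{equation}\label{lte}
r\mid q^i-1\quad\Longrightarrow\quad(2f)_r\le rf_r\le(q^i-1)_r .
\end{equation}
Indeed, $y=p^{if/f_r}$ satisfies $y\equiv y^{f_r}=q^i\equiv1\pmod r$, so $y^{f_r}\equiv1\pmod{rf_r}$.

\section{Two elementary lemmas}

\begin{lemma}\label{fac}
Let a group $X=AB$ act on a finite set $\Omega$, where $A,B\le X$.
\begin{enumerate}
\item[(a)] If $A$ fixes a point $\alpha$ and $B$ fixes a point of $\alpha^X$, then $X$ fixes $\alpha$. In particular, no finite group is the product of two conjugate proper subgroups.
\item[(b)] If $A$ and $B$ preserve subsets $\alpha$ and $\beta$ respectively, then $\varphi(x)=|\alpha^x\cap\beta|$ is constant on $X$.
\item[(c)] If $X$ induces $\mathrm{Sym}(\Omega)$, then $A$ or $B$ is transitive.
\item[(d)] If $X$ induces $\mathrm{Sym}(\Omega)$, then one of $A,B$ preserves no partition of $\Omega$ with two or more non-singleton parts.
\end{enumerate}
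\end{lemma}

\begin{proof}
Part (a) holds because $\alpha^X=\alpha^B$. Part (b) holds because $\alpha^{ab}\cap\beta=(\alpha\cap\beta)^b$ for $a\in A$ and $b\in B$. For nonempty proper subsets $\alpha,\beta$, the function $\varphi$ is not constant on $\mathrm{Sym}(\Omega)$, which gives (c).

For (d), suppose that each of $A,B$ preserves such a partition. Let $\alpha,\beta$ be the corresponding sets of unordered pairs lying within a part. By (b), $\varphi$ is constant. After replacing $\alpha$ by a translate, there are points $w,x,y,z$ such that, of the pairs $wx,yz,wz,yx$, both $\alpha$ and $\beta$ contain exactly the first two. These four are the only pairs moved by both $\sigma=(w\,y)$ and $\tau=(x\,z)$. Hence $\varphi(1)-\varphi(\sigma)-\varphi(\tau)+\varphi(\sigma\tau)=4$, a contradiction.
\end{proof}

\emph{From now on, suppose that the Theorem fails.} Every $3$-arc extends to an $s$-arc, so $G$ is transitive on $3$-arcs. Fix a $3$-arc $0\to1\to2\to3$, and write $G_{01},L_{012},\dots$ for pointwise stabilisers. Let $d$ be the out-valency. For $N\trianglelefteq H$, let $N_i$ be the corresponding normal subgroup of $G_i$.

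Parts (a) and (b) of the next lemma are essentially from \cite{GX}, and (c) is a variant of \cite[Lemmas 2.13, 2.14]{GLX}.

\begin{lemma}\label{arc}
Let $L\le X\le G$.
\begin{enumerate}
\item[(a)] $G_1=G_{01}G_{12}$ and $G_{12}=G_{012}G_{123}$. In each product the factors have index $d$ and are conjugate in $G$. Moreover $d^3$ divides $|H|$.
\item[(b)] $X$ is transitive on $2$-arcs. Thus $X_1=X_{01}X_{12}$ and $|X_1|=d\,|X_{01}|=d^2|X_{012}|$.
\item[(c)] $\langle L_0,L_1\rangle=L$, and no nontrivial subgroup of $G_1$ is normalised by both $L_0$ and $L_1$. Also $d\ge3$.
\item[(d)] If $i,j$ are adjacent and $N\trianglelefteq X_i$, then $|N:N\cap X_j|$ divides $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The groups $G_{01}$ and $G_{012}$ are transitive on the out-neighbours of $1$ and $2$ respectively. Some element of $G$ maps $(0,1,2)$ to $(1,2,3)$, and $H$ is transitive on the $d^3$ three-arcs starting at $v$.

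(b) Since $L$ is vertex-transitive, $G_1$ maps onto $G/L$. By (a) and Lemma \ref{fac}(a), so does $G_{12}$, and then so does $G_{012}$. Hence $G=LG_{012}$.

(c) The maximal subgroup $H$ is not normal, so it is self-normalising. Thus $G_0\ne G_1$, which gives $d>1$ and $G=\langle G_0,G_1\rangle$. By (b), $G_i=L_iG_{01}$ for $i=0,1$, so $\langle L_0,L_1\rangle$ is normal in $G$. It is nontrivial by (b), and therefore equals $L$. A subgroup of $G_1$ normalised by $L$ fixes every vertex, so is trivial. If $d=2$, then $L_{01}$ would be nontrivial and normal in both $L_0$ and $L_1$.

(d) This index equals $|NX_{ij}:X_{ij}|$.
\end{proof}

Reversing all arcs preserves our hypotheses and interchanges the roles of $X_{01}$ and $X_{12}$ in $X_1$. So when one of these two subgroups has a given property, we may assume that it is $X_{01}$. We now exclude each case of Theorem \ref{A}.

\section{Reducible and small stabilisers}\label{s:easy}

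\subsection*{Case (R)}
Let $U_i,W_i$ denote the subspaces belonging to the vertex $i$. Suppose first that $V=U_i\oplus W_i$. Then $W_0\cap W_1$ and $W_1\cap W_2$ are nonzero subspaces of $W_1$ of equal dimension, fixed by $L_{01}$ and $L_{12}$ respectively. The group $L_1$ is transitive on the subspaces of $W_1$ of each dimension, so Lemma \ref{fac}(a) gives $W_0=W_1$. This subspace is then fixed by $\langle L_0,L_1\rangle=L$, which is absurd.

Otherwise the vertices are flags. Any two flags have a common adapted basis, so the $L$-orbit of an ordered pair of flags is determined by the dimensions of the intersections of their members. For single subspaces, $(0,1)$ and $(1,0)$ therefore lie in one orbit, contrary to antisymmetry. For flags $U_i<W_i$ we get the same contradiction once we know that $\dim(U_0\cap W_1)=\dim(W_0\cap U_1)$. Since $G=LG_{01}$, the group $G_{01}$ contains a duality. It interchanges $U_i$ and $W_i$ for $i=0,1$, so
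\[
\dim(U_0\cap W_1)=n-\dim(W_0+U_1)=\dim(W_0\cap U_1).
\]

\subsection*{Case (S)}
Since $d\ge3$ and $d^2$ divides $|L_v|$, the group $L_v$ is not $A_4$ or $S_4$.

Suppose that $L_i$ has a cyclic normal subgroup $Z_i$ of prime index $r$. Then $Z_0\cap Z_1=1$ by Lemma \ref{arc}(c), so $|L_{01}|$ divides $r^2$. By Lemma \ref{arc}(b), $d\in\{r,r^2\}$ and $L_1$ is an $r$-group. If $d=r$, then $L_{01}\neq1$ is normal in $L_0$ and $L_1$, which is impossible. If $d=r^2$, then $L_{01}$ and $L_{12}$ have order $r^2$ and meet trivially. But both contain the subgroup of order $r$ of $Z_1$.

Suppose that $L_v=E.Q_8$ or $E.\SL_2(r)$ with $|E|=r^2$. Then $L_1$ is transitive on the subgroups of order $r$ of $E_1$. By Lemma \ref{fac}(a) we may assume that $L_{01}$ is irreducible on $E_1$. Since $d_r^2\le|L_1|_r\le r^3$, Lemma \ref{arc}(d) gives $E_1\cap L_0\ne1$, so $E_1\le L_0$. Now $|L_0|_r\le r^3$ forces $E_0\cap E_1\ne1$. Thus $E_0=E_1$, contrary to Lemma \ref{arc}(c).

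Finally let $L_v=S_4\times S_4$. Then $d^3$ divides $2^83^2$, so $d=4$. Let $Y$ be generated by the $3$-elements of $L_{01}$. In each of $L_0$ and $L_1$, the group $Y$ lies between a Sylow $3$-subgroup and $A_4\times A_4$. So $Y'$ is trivial, one of the two normal four-groups, or their product. Lemma \ref{arc}(c) gives $Y'=1$. Then $L_{01}$ normalises a Sylow $3$-subgroup of $L_1$, and $d\ge16$, a contradiction.

\section{One large simple factor: cases (F), (T1), (AS) and (E)}\label{s:one}

In the first three cases $H$ has a quasisimple normal subgroup $N$, namely the image of $\SL_m(q^e)$, the factor $\PSL_m(q)$, or the socle of $L_v$. Put $C=C_H(N)$. In case (E), let $C$ be the soluble radical of $H$. Then $\overline H=H/C$ is almost simple, with socle $T$ as follows.
\[
\begin{array}{l|l|l}
\text{case}&T&|C|\text{ divides}\\ \hline
\text{(F)}&\PSL_m(q^e)&2(q^e-1)\\
\text{(T1)}&\PSL_m(q)&2\,|\PGL_a(q)|\\
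\cC_5,\ q=q_0^e,\ e\text{ prime}&\PSL_n(q_0)&e\\
\cC_8&\text{classical}&2\\
\cS&\text{any}&1\\
\text{(E)}&\PSp_{2m}(r)'&2(r-1)^2r^{2m}
\end{array}
\]
In the first four rows, $C\cap P$ lies in $\F_{q^e}^\times/\F_q^\times$, $\PGL_a(q)$, $1$ and $1$ respectively. The quotient $C/(C\cap P)$ embeds in the group of field and graph automorphisms that preserve the projective representation of $N$ on $V$ up to equivalence. This group has order $e$ in the third row. In the other three it contains no nontrivial field automorphism, so has order at most $2$. In the last row, $|C\cap P|$ divides $(2,r-1)r^{2m}$ and $|G:P|$ divides $2(r-1)$.

The key inequality is
\begin{equation}\label{key}
|C|_\ell<|\overline H|_\ell^{\,2}\qquad\text{for all }\ell\in\pi(T).
\end{equation}
This is clear if $|C|$ is $1$ or a prime. In the first two rows $|C|$ divides $2|\overline H|$, which suffices since $4$ divides $|T|$. (In (T1), $\SL_a(q)$ embeds in $T$ if $a<m$. If $a=m$, the elements $x^{-1}\otimes x$ of $L_v$ show that $\overline H\ge\PGL_m(q)$.) In the last row $|C|$ divides $|T|$ unless $r^m=4$, and then $|C|$ divides $2^5$ while $|T|_2=2^3$.

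\begin{lemma}\label{cover}
The image of $G_{01}$ or of $G_{12}$ in $G_1/C_1$ contains $T$.
\end{lemma}

\begin{proof}
Both images have index dividing $d$. Since $d^3$ divides $|C||\overline H|$, inequality \eqref{key} gives $d_\ell<|\overline H|_\ell$ for all $\ell\in\pi(T)$. So Theorem \ref{B} applies. Suppose that one of its exceptions occurs. The index $|T:A\cap T|$ then divides $d$.

\emph{$T=\Sp_4(t)$ or $\POm_8^+(t)$}, where $t$ is the $b$th power of a prime. Here $|C|\le2$. Let $u$ be $t^2-1$ in the first case, and the odd part of $t^2+1$ in the second. Then $u$ divides $|T:A\cap T|$, so $u^3$ divides $2|\Aut(T)|$. This number divides
\[
4b\,t^4(t^2-1)^2(t^2+1)\qquad\text{or}\qquad48b\,t^{12}(t^2-1)^3(t^2+1)^2(t^6-1)
\]
respectively. Removing the factors coprime to $u$ leaves $u^3\mid bu^2$. But $u>b$.

\emph{$T=M_{12}$.} Here $C=1$. Since $M_{11}$ is self-normalising in $\Aut(M_{12})$, we have $G_{12}\cong M_{11}$. The two proper factors in $G_{12}=G_{012}G_{123}$ have equal order, so this order is divisible by every prime in $\pi(M_{11})$. This contradicts Theorem \ref{B}.

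\emph{$T=A_6$.} Here $6\mid d$, so $27$ divides $|H|$ and $3$ divides $|C|$. By the table, $L=\PSL_2(9^3)$ and $L_v=\PSL_2(9)$. Lemma \ref{arc}(b) gives $d=6$, $L_{12}\cong A_5$ and $|L_{012}|=|L_{123}|=10$. So each of $G_{012}$ and $G_{123}$ normalises one of the six Sylow $5$-subgroups of $L_{12}$. This contradicts Lemma \ref{fac}(a) for $G_{12}=G_{012}G_{123}$.
\end{proof}

\subsection*{Cases (F), (T1) and (AS)}
Since $\mathrm{Out}(T)$ is soluble, $T$ is a section of $C$ or of $H/N$ only in case (T1) with $a=m$. In that case $|H|_p\le f_p|T|_p^2<|T|_p^3$, so $|T|$ does not divide $d$.

We claim that, for $i=0,1$, if $N_i\le G_{01}C_i$ then $N_i\le G_{01}$. Indeed, $N_i\cap G_{01}$ is then normal in $N_i$. If it were central, $T$ would be a section of $G_i/N_i$ and $|T|$ would divide $d$. We have just seen that these cannot both hold.

By Lemma \ref{cover} and the claim, we may assume that $N_1\le G_{01}$. The image of $N_1$ in $G_0/C_0$ is perfect, so it lies in $T$ and is either $1$ or $T$. If it is $1$, we are in case (T1) with $a=m$, and $N_1$ is the soluble residual of $C_0$. If it is $T$, the claim gives $N_0\le G_{01}$. Then $N_0$ and $N_1$ are non-commuting quasisimple normal subgroups of $G_{01}$, so they are equal. Either way $N_1$ is normal in $G_0$, contrary to Lemma \ref{arc}(c).

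\subsection*{Case (E)}
By Lemma \ref{cover}, $T$ is a composition factor of $G_{12}\cong G_{01}$, and hence of $L_{12}$. So $L_{12}$ induces at least $\Sp_{2m}(r)'$ on $E_1$. It cannot contain $E_1$, since $d\ge3$. By irreducibility $L_{12}\cap E_1=1$, so $r^{2m}\mid d$. Now $r^{6m}\le|H|_r\le2r^{m^2+2m}$ gives $m\ge4$. Hence $L_{12}\cong\Sp_{2m}(r)$ is quasisimple and $d=r^{2m}<|T|_r$.

Theorem \ref{B} therefore applies to $G_{12}=G_{012}G_{123}$ modulo the soluble radical of $G_{12}$. It shows that $T$ is a composition factor of $G_{012}\cong G_{123}$, and hence of $L_{012}$. Thus $L_{012}=L_{12}$ and $d=1$, a contradiction.

\section{Wreath products with insoluble base}\label{s:wreath}

Here we treat (T2), and (I) when $T=\PSL_m(q)$ is nonabelian simple. The image $N$ of $\SL_m(q)^k$ is a perfect normal subgroup of $H$ with $N/Z(N)\cong T^k$, and $H$ induces $S_k$ on the factors. Also
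\begin{equation}\label{order}
|H|\quad\text{divides}\quad\frac{2f\,k!\,|\GL_m(q)|^k}{q-1}.
\end{equation}
We first show that, for $r\in\pi(T)$,
\begin{align}
|H|_r&<|T|_r^{3k},\label{w1}\\
|H|_r&<|T|_r^{3k/2}\quad\text{if }r\nmid2(q-1).\label{w2}
\end{align}
Recall that $|\GL_m(q)|=(q-1)(m,q-1)|T|$. If $r\mid q-1$, then $(q-1)_r\le|T|_r$ and $(m,q-1)_r\le|T|_r/r$. So \eqref{w1} follows from \eqref{lte} and $(k!)_r<r^k$. If $r\nmid q-1$, then $|H|_r\le(2f\,k!)_r|T|_r^k$. Moreover $rf_r\le|T|_r$, by \eqref{lte} or because $pf_p\mid q$. This gives \eqref{w1}. For odd $r$ it also gives $(2f\,k!)_r<r^{k/2-1}|T|_r\le|T|_r^{k/2}$, which proves \eqref{w2}. A prime as in \eqref{w2} always exists: take $p$ if $q$ is odd, and a prime divisor of $q+1$ otherwise.

By Lemma \ref{fac}(c) we may assume that $G_{01}$ is transitive on the factors of $N_1$. Let $S$ be the image of $N_1\cap G_{01}$ in $T^k$. Its index divides $d$, and its $k$ projections all have the same index $j$ in $T$. So $j^{3k}$ divides $|H|$. By \eqref{w1}, each projection has order divisible by every prime in $\pi(T)$.

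If $j>1$, Theorem \ref{C} applies. The cases $\PSL_2(9)$ and $\PSL_6(2)$ violate \eqref{w2} for $r=3$ and $r=7$ respectively. For $\PSL_4(2)$ we have $j^{3k}=2^{9k}$, whereas $|H|_2\le2^{7k}$. Hence $j=1$.

By Scott's lemma \cite[Theorem 4.16]{PS}, the subdirect product $S$ is a direct product of full diagonal subgroups, one for each part of a partition of the factors. By transitivity the parts have equal size. If this size exceeds $1$, then $d_r\ge|T|_r^{k/2}$ for all $r$, contrary to \eqref{w2}. So $S=T^k$, and $N_1\le G_{01}$ because $N_1$ is perfect.

Now $N_0\cap N_1$ is normal in $G_{01}$, and proper in $N_1$ by Lemma \ref{arc}(c). By transitivity it is central in $N_1$. Hence $|T|^{2k}$ divides $|N_0N_1|$, which divides $|G_0|$. This contradicts \eqref{w2}.

\section{Imprimitive stabilisers with soluble base}\label{s:sol}

It remains to treat (I) with $m=1$ or $(m,q)=(2,3)$. Let $\cD_i$ be the set of $k$ summands belonging to the vertex $i$, and let $M_i$ be the kernel of $P_i$ on $\cD_i$. Then $P_i/M_i\cong S_k$. Let $D$ be the preimage of $M_0\cap M_1$ in $\GL(V)$.

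\begin{lemma}\label{iso}
If $D$ is irreducible on every member of $\cD_1$, then these members are isomorphic $D$-modules.
\end{lemma}

\begin{proof}
By the Jordan--H\"older theorem the members of $\cD_0$ are also irreducible, and the partitions of $\cD_0$ and $\cD_1$ into isomorphism classes have the same part sizes. Both partitions are $P_{01}$-invariant. An element of $L$ mapping $(0,1)$ to $(1,2)$ takes the first to a $P_{12}$-invariant partition of $\cD_1$. By Lemma \ref{fac}(a), the second is therefore $S_k$-invariant. So the members of $\cD_1$ are all isomorphic or pairwise non-isomorphic. In the latter case they are the only irreducible submodules of $V$. Then $\cD_0=\cD_1$ and $L_0=L_1$, which is false.
\end{proof}

\subsection*{The case $(m,q)=(2,3)$}
Here $|H|$ divides $48^kk!$. Thus $d_3<3^{k/2}$, and Lemma \ref{arc}(d) gives $|M_1\cap P_0|_3>3^{k/2}\ge3$. A $3$-element $x$ of the preimage of $M_1\cap P_0$ satisfies $(x-1)^2=0$. It cannot permute three members of $\cD_0$ cyclically, since some vectors $w,wx,wx^2$ would then be independent. So $x\in D$, and $9$ divides $|D|$.

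In particular $D$ does not embed in $\GL_2(3)$, so by Lemma \ref{iso} it is reducible on some member of $\cD_1$. We may assume that $P_{01}$ is transitive on $\cD_1$. Then $D$ induces on every member a reducible group of order divisible by $3$, which fixes exactly one $1$-space. So $P_{01}$ preserves a set consisting of one $1$-space from each member. The group $P_1$ is transitive on the $4^k$ such sets, so $4^k\mid d$. This gives $2^{6k}\le|H|_2<2^{5k}$, a contradiction.

\subsection*{The case $m=1$}
Here $k=n\ge3$ and $q\ge5$. The groups $M_i$ are abelian, and their order $\mu$ is a multiple of $(q-1)^{n-1}/(n,q-1)$. By Lemma \ref{iso}, $D$ consists of scalars. So $M_0\cap M_1=1$, and likewise $M_1\cap M_2=1$.

Hence $M_0\cap P_1$ and $M_2\cap P_1$ act faithfully on $\cD_1$. Their orbit partitions are preserved by $P_{01}$ and $P_{12}$ respectively. By Lemma \ref{fac}(d), one of these two abelian groups has at most one nontrivial orbit, and so has order $\kappa\le n$. Now $\mu/\kappa$ divides $d$, and $|H|$ divides $2f\,n!\,\mu$. Using \eqref{lte} for the second step, we get
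\begin{equation}\label{mono}
\mu^2\mid2f\,n!\,\kappa^3,\qquad\text{and hence}\qquad(q-1)^{2n-3}\mid n^2\,n!\,\kappa^3 .
\end{equation}
The exponent of a prime $r$ in $n^2\,n!\,\kappa^3$ is at most $5\lfloor\log_rn\rfloor+(n-1)/(r-1)$. For $n\ge6$ this is less than $2n-3$ if $r$ is odd, and less than $2(2n-3)$ if $r=2$. That would force $q\le3$. For $n=3,4,5$, the second relation in \eqref{mono} reads
\[
(q-1)^3\mid54\kappa^3,\qquad(q-1)^5\mid384\kappa^3,\qquad(q-1)^7\mid3000\kappa^3 .
\]
As $q\ge5$ and $\kappa\le n$, either $(n,q,\kappa)=(3,7,2)$ or $(n,q)=(4,5)$. In the former case $\mu\ge12$, whereas \eqref{mono} gives $\mu^2\mid96$.

So let $(n,q)=(4,5)$. The determinant is well defined on $\PGL_4(5)$, and $\mu\in\{16,32,64\}$. The abelian groups $J=M_1\cap P_0$ and $K=M_0\cap P_1$ embed in $S_4$, so have order at most $4$. Both $\mu/|J|$ and $\mu/|K|$ divide $d$, and $d^3\mid48\mu$. It follows that $\mu\le32$, $d=\mu/4$ and $|J|=|K|=4$.

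Consequently $P_i=M_iP_{01}$ for $i=0,1$. So $J$ and $K$ act on $\cD_0$ and $\cD_1$ respectively as the normal four-group of $S_4$, and $J\trianglelefteq P_1$. Choose a basis adapted to $\cD_1$. Modulo scalars, the only $S_4$-invariant four-group of diagonal matrices consists of those with determinant $1$ and scalar square. So this group is $J$.

Since $\mu\le32$, each $\mathrm{diag}(w,x,y,z)\in M_1$ has $wxyz=\pm1$. Its commutator with the permutation $(1\,2)(3\,4)$ is $\mathrm{diag}(x/w,w/x,z/y,y/z)$. This has determinant $1$, and its square is the scalar $(wx)^2=(yz)^2$. The other double transpositions behave in the same way, so $[M_1,K]\le J$. Hence $JK$ is normal in $M_1P_{01}=P_1$. By symmetry it is normal in $P_0$, contrary to Lemma \ref{arc}(c).

\medskip
Every case of Theorem \ref{A} has now been excluded, and the Theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} 76 (1984), 469--514.

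\bibitem{BP} R. W. Baddeley and C. E. Praeger, On classifying all full factorisations and multiple-factorisations of the finite almost simple groups, \emph{J. Algebra} 204 (1998), 129--187.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, LMS Lecture Note Series 407, Cambridge University Press, 2013.

\bibitem{CGP} L. Chen, M. Giudici and C. E. Praeger, Vertex-primitive $s$-arc-transitive digraphs of symplectic groups, arXiv:2408.12074.

\bibitem{CY} L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{GLX17} M. Giudici, C. H. Li and B. Xia, An infinite family of vertex-primitive 2-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 127 (2017), 1--13.

\bibitem{GLX} M. Giudici, C. H. Li and B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5455--5483; arXiv:1710.09518.

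\bibitem{GX} M. Giudici and B. Xia, Vertex-quasiprimitive 2-arc-transitive digraphs, \emph{Ars Math. Contemp.} 14 (2018), 67--82.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, LMS Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

\bibitem{PS} C. E. Praeger and C. Schneider, \emph{Permutation Groups and Cartesian Decompositions}, LMS Lecture Note Series 449, Cambridge University Press, 2018.

\bibitem{YC} F.-G. Yin and L. Chen, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, I, arXiv:2502.11670.

\bibitem{YFX} F.-G. Yin, Y.-Q. Feng and B. Xia, The smallest vertex-primitive 2-arc-transitive digraph, arXiv:2206.05908.

\end{thebibliography}

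\end{document}
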